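\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}{Claim}[thm]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fin}{\mathrm{FIN}}
\newcommand{\varep}{\varepsilon}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Parametrized Ramsey theorems for block sequences]{A short proof of the parametrized Ramsey theorems for infinite block sequences of vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kawach's theorems, which add a product of countably many perfect sets as a parameter to the infinite-dimensional Ramsey theorems for $\fin_k$ and $\fin_{\pm k}$. No form of the Hales-Jewett theorem is involved. Instead, we carry out Gowers' construction among the ultrafilters all of whose members contain a product of two-element sets. This gives a stronger, polarized theorem for $\fin_k$, and the theorem for $\fin_{\pm k}$ follows by an explicit substitution.
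\end{abstract}

\maketitle

\section{Introduction}

Hindman's theorem \cite{H} provides, for each finite colouring of the set $\fin$ of non-empty finite subsets of $\omega$, an infinite block sequence whose finite unions all have one colour. On the way to proving that Lipschitz functions on the unit sphere of $c_0$ are oscillation stable, Gowers \cite{G} found two extensions in which sets are replaced by integer vectors: an exact one for the space $\fin_k$, and an approximate one for its signed analogue $\fin_{\pm k}$. All three results have versions for definable colourings of infinite block sequences, due respectively to Milliken \cite{M}, Todorcevic \cite{T} and Kawach \cite{JK1}.

In a \emph{parametrized} Ramsey theorem the colour also depends on a point of $2^\omega$, and one asks for a homogeneous set which works for a perfect set of points at once. This subject goes back to Miller and Todorcevic \cite{Miller} and Pawlikowski \cite{Paw}; for $\fin_k$, see \cite{Mi, CDM}. It is harder to handle infinitely many parameters, each ranging independently over its own perfect set. For $\fin$ this was done by Todorcevic \cite[Theorem 5.45]{T}, by means of an infinite-dimensional Hales-Jewett theorem.

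\begin{thm}[Parametrized Milliken Theorem]
Every finite Souslin measurable colouring of $\fin^{[\infty]} \times (2^\omega)^\omega$ is constant on a set $[B]^{[\infty]} \times \prod_{i<\omega} P_i$, where $B$ is an infinite block sequence and each $P_i$ is a non-empty perfect set.
\end{thm}

Zheng \cite{Zheng} studied such parametrizations for general topological Ramsey spaces, and Kawach \cite{JK2} obtained them for $\fin_k$ and $\fin_{\pm k}$. For $\fin_k$, Kawach starts from a minimal idempotent, proves a Gowers-Hales-Jewett theorem for rapidly increasing sequences of multi-variable words, and extracts the perfect sets from substitutions into these words. For $\fin_{\pm k}$ the construction is repeated with signed variables, a subsymmetric ultrafilter and a metric on words, and the resulting error is then reduced by passing from $2k$ to $k$.

The purpose of this note is to give a simpler proof of both of Kawach's parametrized theorems (Theorems \ref{main} and \ref{signed} below). We replace $(2^\omega)^\omega$ by the Baire space $\omega^\omega$ and look for a product of \emph{two-element} subsets of $\omega$. This gives a stronger statement, but one whose basic instance is trivial, since every member of a non-principal ultrafilter on $\omega$ has two elements. Moreover, the property that every member contains a product of pairs is preserved when ultrafilters are multiplied. Gowers' argument can therefore be run among ultrafilters with this property, and the parameter needs no Ramsey theorem of its own. Variables, substitutions, minimal idempotents and growth conditions all disappear, and the signed case requires no further ultrafilters. Apart from the basic algebra of ultrafilters, we quote only Ellis' lemma and the preservation of the Baire property by the Souslin operation. The Gowers-Hales-Jewett theorems of \cite{JK2} are bypassed, not reproved.

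Several ingredients come from earlier work. Products of finite sets were used as parameters for colourings of infinite subsets of $\omega$ by Di Prisco, Llopis and Todorcevic \cite{DLT, DT}, and Ros{\l}anowski and Shelah \cite{RS} applied idempotent ultrafilters to other partition theorems for products. Restricting to ultrafilters whose members contain prescribed finite configurations is a familiar device; see Bergelson and Hindman \cite{BH}. The recursion in Lemma \ref{ultra} is that of Gowers \cite{G} (see also \cite[Lemma 2.24]{T}). The plan of building a block sequence inside an ultrafilter tree, and of reading vectors and parameters off the same words, is taken from \cite{T, JK2}. Finally, Section 4 rests on Kanellopoulos' use of the negative of the tetris operation \cite{K}, which Tyros \cite{Tyros} has also exploited to reduce the finite signed theorem to the positive one.

Section 2 fixes notation and proves the fact about ultrafilter trees that we need. Section 3 treats $\fin_k$. Section 4 treats $\fin_{\pm k}$ and ends with the application to $c_0$.

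\section{Preliminaries}

Throughout, $\omega$ is the set of non-negative integers and $k$ is a positive integer.

\subsection{Gowers' spaces}

A \emph{vector} is a function $p : \omega \to \mathbb{Z}$ with finite support. Let $\fin_{\pm k}$ be the set of vectors with $\|p\|_\infty = k$, and let $\fin_k$ consist of the non-negative ones. The \emph{tetris operation} $T$ moves every non-zero entry of a vector, or of a finite sequence of integers, one step towards $0$. It commutes with negation and with sums of disjointly supported vectors.

A sequence $B = (b_n)_{n<\omega}$ of non-zero vectors is a \emph{block sequence} if $\max \supp b_n < \min \supp b_{n+1}$ for all $n$. The sets of block sequences in $\fin_k$ and in $\fin_{\pm k}$ are denoted by $\fin_k^{[\infty]}$ and $\fin_{\pm k}^{[\infty]}$. For $B \in \fin_{\pm k}^{[\infty]}$, let $[B]_{\pm k}^{[\infty]}$ be the set of block sequences $(a_l)_{l<\omega}$ whose terms have the form
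\begin{equation}\label{span}
a_l = \sum_{n \in F_l} \varep_n T^{j_n}(b_n), \qquad \varep_n = \pm 1, \quad 0 \leq j_n < k, \quad \min_{n \in F_l} j_n = 0,
\end{equation}
with $F_l \subseteq \omega$ finite and non-empty. Here $\max F_l < \min F_{l+1}$ automatically, because for $n \in F_l$ the points where $|b_n|$ equals $k$ lie in $\supp a_l$. For $B \in \fin_k^{[\infty]}$ we define $[B]_k^{[\infty]}$ in the same way, with all $\varep_n = 1$.

\subsection{Infinite-dimensional Ramsey theory}

For a countable set $S$, we give $S^\omega$ and its subsets, in particular the spaces of block sequences, the product of the discrete topologies. The \emph{Souslin measurable} subsets of a topological space form the least field of sets that contains the open sets and is closed under the Souslin operation $(X_s)_{s \in \omega^{<\omega}} \mapsto \bigcup_{x \in \omega^\omega} \bigcap_n X_{x \restriction n}$. A finite colouring is Souslin measurable if its colour classes are. Since preimages commute with these operations, the composition of such a colouring with a continuous map is again Souslin measurable. By a classical theorem of Nikodym, in any topological space the sets with the Baire property are closed under the Souslin operation \cite[Corollary 4.8]{T}.

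\begin{defi}
Let $\U$ be an ultrafilter on $S$ and let $s \in S^{<\omega}$. A \emph{$\U$-tree with stem $s$} is a set $U \subseteq S^{<\omega}$ which contains $s$, is closed under initial segments, consists of sequences comparable with $s$, and satisfies
$$U_t := \{z \in S : t \cat z \in U\} \in \U \quad \text{whenever } s \sqsubseteq t \in U.$$
Its set of infinite branches, which is non-empty, is denoted by $[U]$.
\end{defi}

The next lemma is well known; see Louveau \cite{Lou}, Blass \cite{Bl} and \cite[Chapter 7]{T}. It is quoted in \cite{JK2}, and we include a proof only to be self-contained.

\begin{lem}\label{tree}
Let $\U$ be an ultrafilter on a countable set $S$. Every finite Souslin measurable colouring of $S^\omega$ is constant on $[U]$ for some $\U$-tree $U$ with empty stem.
\end{lem}

\begin{proof}
The intersection of two $\U$-trees with a common branch is a $\U$-tree, whose stem is the longer of the two stems. So the sets $[U]$ form a base for a topology, which is finer than the product topology and in which we now work. By Nikodym's theorem, each colour class has the Baire property.

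Say that $s$ \emph{accepts} $\X \subseteq S^\omega$ if $[U] \subseteq \X$ for some $\U$-tree $U$ with stem $s$. If $s \cat z$ accepts $\X$ for $\U$-many $z$, then so does $s$, by taking the union of the trees. Hence, if $s$ does not accept an open set $O$, we can grow a $\U$-tree $U$ with stem $s$ in which no node extending $s$ accepts $O$. All sufficiently long initial segments of a point of $O$ accept $O$, so $[U] \cap O = \emptyset$. Thus every $s$ accepts $O$ or its complement. In particular, every $s$ accepts every dense open set.

Let $\X$ be a colour class. Take an open set $O$ and dense open sets $D_n$ such that $\X$ and $O$ agree on $\bigcap_n D_n$. For each $s$ choose a $\U$-tree $U^s$ with stem $s$ and $[U^s] \subseteq D_{|s|}$, and put
$$V = \{t : t \in U^s \text{ for all } s \sqsubseteq t\}.$$
For $t \in V$ we have $V_t = \bigcap_{s \sqsubseteq t} U^s_t \in \U$. So $V$ is a $\U$-tree with empty stem, and $[V] \subseteq \bigcap_n D_n$. The empty sequence accepts $O$ or its complement, so, intersecting with $V$, it accepts $\X$ or its complement. It cannot accept the complements of all of the finitely many colour classes, so it accepts one of the classes.
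\end{proof}

\subsection{Products of ultrafilters}

Let $W$ be a semigroup. For $u \in W$ and $E \subseteq W$ put $u^{-1}E = \{w : uw \in E\}$. The compact Hausdorff space $\beta W$ of ultrafilters on $W$ is a semigroup under the operation
$$E \in \U\V \iff \{u : u^{-1}E \in \V\} \in \U,$$
and $\U \mapsto \U\V$ is continuous for each $\V$. A homomorphism $f : W \to W$ extends to a continuous homomorphism of $\beta W$, given by $f(\U) = \{E : f^{-1}(E) \in \U\}$. By Ellis' lemma, every non-empty closed subsemigroup of $\beta W$ contains an idempotent. See \cite[Chapter 2]{T} for these facts.

\section{The parametrized Milliken-Todorcevic theorem}

This section is devoted to the following result, which is \cite[Theorem 3.1]{JK2}.

\begin{thm}[Kawach]\label{main}
Every finite Souslin measurable colouring of $\fin_k^{[\infty]} \times (2^\omega)^\omega$ is constant on a set $[B]_k^{[\infty]} \times \prod_{i<\omega} P_i$, where $B \in \fin_k^{[\infty]}$ and each $P_i$ is a non-empty perfect subset of $2^\omega$.
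\end{thm}

We will derive it from a polarized version.

\begin{thm}\label{polar}
Every finite Souslin measurable colouring of $\fin_k^{[\infty]} \times \omega^\omega$ is constant on a set $[B]_k^{[\infty]} \times \prod_{i<\omega} H_i$, where $B \in \fin_k^{[\infty]}$ and each $H_i$ is a two-element subset of $\omega$.
\end{thm}

A \emph{word} is a pair $w = (p,x)$ with $p \in \{0, \dots, k\}^m$ and $x \in \omega^m$, for some $m < \omega$ called its \emph{length} $|w|$. Under concatenation of both coordinates the words form a monoid $W$, whose identity is the empty word $e$. The \emph{height} of $(p,x)$ is the largest entry of $p$, the height of $e$ being $0$. Let $W_j$ be the set of words of height $j$.

We use two homomorphisms of $W$, neither of which changes $x$. The first is $T(p,x) = (T(p),x)$. The second, $R$, adds $1$ to every entry of $p$ that is less than $k$. Thus $T(R(w)) = w$ for $w \notin W_k$.

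\begin{defi}
A \emph{box of height $j$} is a subset of $W_j$ of the form
$$\{p\} \times (H_0 \times \dots \times H_{m-1}),$$
where $m \geq 1$ and each $H_i$ is a two-element subset of $\omega$. Let $C_j$ be the set of ultrafilters on $W$ every member of which contains a box of height $j$.
\end{defi}

The set $C_j$ is closed, since a single member of an ultrafilter witnesses that it lies outside $C_j$. Every ultrafilter in $C_j$ contains $W_j$, since it cannot contain the complement. For $1 \leq j \leq k$ the map $R$ takes boxes of height $j-1$ to boxes of height $j$, so $R(C_{j-1}) \subseteq C_j$. The next observation is what replaces the Hales-Jewett theorem.

\begin{lem}\label{box}
$C_0 \neq \emptyset$, and $C_i C_j \subseteq C_{\max(i,j)}$ for all $i, j \leq k$.
\end{lem}

\begin{proof}
There are infinitely many words of length $1$ and height $0$, and any two of them form a box. So a non-principal ultrafilter concentrating on these words lies in $C_0$.

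Let $\U \in C_i$, $\V \in C_j$ and $E \in \U\V$. Choose a box $Q \subseteq \{u : u^{-1}E \in \V\}$ of height $i$. As $Q$ is finite, $\bigcap_{u \in Q} u^{-1}E$ belongs to $\V$, and so contains a box $Q'$ of height $j$. Then $QQ'$ is a box of height $\max(i,j)$ contained in $E$.
\end{proof}

Gowers' construction now goes through inside the sets $C_j$.

\begin{lem}\label{ultra}
There are $\U_j \in C_j$ for $0 \leq j \leq k$ such that, for all $i, j \leq k$,
$$\U_i \U_j = \U_{\max(i,j)} \quad \text{and} \quad T(\U_j) = \U_{\max(j-1,0)}.$$
\end{lem}

\begin{proof}
Let $\U_0$ be any idempotent in $C_0$. It is fixed by $T$, because $T$ is the identity on $W_0$. Given $\U_0, \dots, \U_{j-1}$, write $\V = \U_{j-1}$ and
$$K = \{\U \in C_j : T(\U) = \V\}.$$
This is a closed subsemigroup, and it contains $R(\V)$. By Lemma \ref{box} and the equations $\V\, T(\V) = T(\V)\, \V = \V$, both $K\V$ and $\V K$ are contained in $K$. Hence $K\V$ is a subsemigroup, and it is closed, being a continuous image of $K$. Take an idempotent $\W \in K\V$ and put $\U_j = \V\W \in K$. Since $\W\V = \W$, we have $\U_j \U_j = \U_j$ and $\U_j = \V\W\V$. The last equation gives $\U_i \U_j = \U_j \U_i = \U_j$ for $i < j$, because $\U_i \V = \V \U_i = \V$.
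\end{proof}

Fix these ultrafilters, and regard $\U_k$ also as an ultrafilter on $W_k$. The next lemma is the Galvin-Glazer argument, with a box chosen at each step in place of a point.

\begin{lem}\label{fusion}
Let $U \subseteq W_k^{<\omega}$ be a $\U_k$-tree with empty stem. There are boxes $Q_0, Q_1, \dots$ of height $k$ with the following property. If $w_n \in Q_n$ and $0 \leq j_n \leq k$ for all $n$, if $0 = n_0 < n_1 < \cdots$, and if each of the words
\begin{equation}\label{group}
z_l = \prod_{n_l \leq n < n_{l+1}} T^{j_n}(w_n)
\end{equation}
has height $k$, then $(z_l)_{l<\omega} \in [U]$. Here products are taken in increasing order of $n$.
\end{lem}

\begin{proof}
Call $E \subseteq W$ \emph{large} if $e \in E$ and $E \in \U_j$ for all $j \leq k$. A finite intersection of large sets is large.

\begin{claim}\label{step}
If $E$ is large, there is a box $Q$ of height $k$ such that $(T^j(w))^{-1}E$ is large for all $w \in Q$ and $j \leq k$.
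\end{claim}

\begin{proof}
The set of words $u$ for which $u^{-1}E$ is large is
$$E^* = E \cap \bigcap_{j \leq k} \{u : u^{-1}E \in \U_j\}.$$
It belongs to every $\U_i$, since $E \in \U_{\max(i,j)} = \U_i\U_j$. As $T^j(\U_k) = \U_{k-j}$, the set $\{w : T^j(w) \in E^* \text{ for all } j \leq k\}$ belongs to $\U_k$, and so contains a box of height $k$.
\end{proof}

For $t \in U$, the set $E_t = U_t \cup (W \setminus W_k)$ is large. Call a pair $(t,u) \in U \times W$ \emph{good} if $u^{-1}E_t$ is large. One should think of $t$ as the list of finished words and of $u$ as the word being written. Every pair $(t,e)$ with $t \in U$ is good. If $(t,u)$ is good then $u \in E_t$, so if moreover $u \in W_k$, then $t \cat u \in U$.

We choose the boxes $Q_n$ together with finite sets $G_n$ of good pairs, starting from $G_0 = \{(\emptyset, e)\}$. Given $G_n$, obtain $Q_n$ by applying Claim \ref{step} to $\bigcap_{(t,u) \in G_n} u^{-1}E_t$. For each $(t,u) \in G_n$, $w \in Q_n$ and $j \leq k$, let $v = u\,T^j(w)$, and put into $G_{n+1}$
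\begin{enumerate}[(a)]
\item the pair $(t,v)$, and
\item the pair $(t \cat v, e)$, provided that $v \in W_k$.
\end{enumerate}
The pairs in (a) are good by the choice of $Q_n$, and hence so are those in (b).

Now let $(z_l)$ be as in the statement. If $((z_0, \dots, z_{l-1}), e) \in G_{n_l}$, then using (a) for $n_l \leq n < n_{l+1} - 1$ and (b) for $n = n_{l+1} - 1$ gives $((z_0, \dots, z_l), e) \in G_{n_{l+1}}$. By induction, $(z_0, \dots, z_l) \in U$ for all $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polar}]
Let $c$ be the colouring. Given $Z = (z_l)_{l<\omega} \in W_k^\omega$ with $z_l = (p_l, x_l)$, write the words one after another along $\omega$. That is, let $\psi(Z) \in \omega^\omega$ be the concatenation of $x_0, x_1, \dots$, and let $\varphi(Z) \in \fin_k^{[\infty]}$ be the block sequence whose $l$th term consists of $|z_0| + \dots + |z_{l-1}|$ zeros, then $p_l$, then zeros. Both maps are continuous. By Lemma \ref{tree}, the colouring $Z \mapsto c(\varphi(Z), \psi(Z))$ is constant on $[U]$ for some $\U_k$-tree $U \subseteq W_k^{<\omega}$ with empty stem.

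Take boxes $Q_n$ as in Lemma \ref{fusion}. List the two-element factors of $Q_0$, then those of $Q_1$, and so on, as $H_0, H_1, \dots$. Then $\psi$ maps the Cartesian product $Q_0 \times Q_1 \times \cdots$ onto $\prod_i H_i$, while $\varphi$ takes a single value $B = (b_n)$ on it.

Let $A = (a_l) \in [B]_k^{[\infty]}$ and $x \in \prod_i H_i$. Choose $w_n \in Q_n$ with $\psi((w_n)_n) = x$. Write $A$ as in \eqref{span}, put $n_0 = 0$ and $n_{l+1} = \max F_l + 1$, and put $j_n = k$ for $n \notin \bigcup_l F_l$. Since $T^k(b_n) = 0$,
$$a_l = \sum_{n_l \leq n < n_{l+1}} T^{j_n}(b_n).$$
The words $z_l$ defined by \eqref{group} have height $k$, so $Z = (z_l) \in [U]$. As $T$ changes neither the length nor the second coordinate of a word, $\varphi(Z) = A$ and $\psi(Z) = x$. Hence $c(A,x)$ does not depend on $A$ or $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c$ be the colouring. Fix a continuous injection $g : \omega^\omega \to 2^\omega$, such as $g(y) = 0^{y(0)} 1\, 0^{y(1)} 1 \cdots$, and a bijection $\langle \cdot, \cdot \rangle : \omega^2 \to \omega$. Define a continuous map $\pi : \omega^\omega \to (2^\omega)^\omega$ by $\pi(x)_i = g\big((x(\langle i,n \rangle))_{n<\omega}\big)$. Apply Theorem \ref{polar} to the colouring $(A,x) \mapsto c(A, \pi(x))$ to get $B$ and $(H_i)$. Each set
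$$P_i = g\Big(\prod_{n<\omega} H_{\langle i,n \rangle}\Big)$$
is homeomorphic to $2^\omega$, and so is non-empty and perfect. Since $\pi$ maps $\prod_i H_i$ onto $\prod_i P_i$, the colouring $c$ is constant on $[B]_k^{[\infty]} \times \prod_i P_i$.
\end{proof}

\section{The parametrized $\fin_{\pm k}^{[\infty]}$ theorem}

We now deduce \cite[Theorem 4.1]{JK2} from Theorem \ref{main}. For block sequences $A = (a_l)$ and $\widetilde{A} = (\widetilde{a}_l)$, put $\|A - \widetilde{A}\| = \sup_l \|a_l - \widetilde{a}_l\|_\infty$.

\begin{thm}[Kawach]\label{signed}
Let $c$ be a finite Souslin measurable colouring of $\fin_{\pm k}^{[\infty]} \times (2^\omega)^\omega$. There are a colour $r$, a sequence $B \in \fin_{\pm k}^{[\infty]}$ and non-empty perfect sets $P_i \subseteq 2^\omega$ such that, whenever $A \in [B]_{\pm k}^{[\infty]}$ and $\sigma \in \prod_{i<\omega} P_i$, some $\widetilde{A} \in \fin_{\pm k}^{[\infty]}$ satisfies
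$$c(\widetilde{A}, \sigma) = r \quad \text{and} \quad \|A - \widetilde{A}\| \leq 1.$$
\end{thm}

For a non-negative vector $p$, define $\theta(p)(n) = (-1)^{p(n)} p(n)$. The map $\theta$ preserves supports and sums of disjointly supported vectors. Applied termwise, it gives a continuous map $\fin_k^{[\infty]} \to \fin_{\pm k}^{[\infty]}$. Checking one coordinate at a time, we see that
\begin{equation}\label{theta}
T(\theta(p)) = -\theta(T(p)) \quad \text{and} \quad \|\theta(p) + \theta(T(p))\|_\infty \leq 1.
\end{equation}
The estimate in the next proof is the one used to show that an ultrafilter is subsymmetric in \cite[Lemma 11]{K} and \cite[Lemma 4.4]{JK2}. We apply it directly to pairs of consecutive vectors.

\begin{lem}\label{sign}
For every $Y \in \fin_k^{[\infty]}$ there is $B \in \fin_{\pm k}^{[\infty]}$ such that each $A \in [B]_{\pm k}^{[\infty]}$ satisfies $\|A - \theta(D)\| \leq 1$ for some $D \in [Y]_k^{[\infty]}$.
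\end{lem}

\begin{proof}
Write $Y = (y_n)$ and put
$$u_n = y_{2n} + T(y_{2n+1}), \qquad u_n' = T(y_{2n}) + y_{2n+1}, \qquad b_n = \theta(u_n).$$
By the first part of \eqref{theta}, $T^j(b_n) = (-1)^j \theta(T^j(u_n))$. By the second part, applied to the disjointly supported vectors $T^j(y_{2n})$ and $T^j(y_{2n+1})$,
$$\|\theta(T^j(u_n)) + \theta(T^j(u_n'))\|_\infty \leq 1.$$
So one of the two vectors $\pm T^j(b_n)$ equals $\theta(T^j(u_n))$, and the other is within $1$ of $\theta(T^j(u_n'))$.

Let $B = (b_n)$, and write $A \in [B]_{\pm k}^{[\infty]}$ as in \eqref{span}. For $n \in F_l$ choose $v_n \in \{u_n, u_n'\}$ such that $\varep_n T^{j_n}(b_n)$ is within $1$ of $\theta(T^{j_n}(v_n))$, and put $d_l = \sum_{n \in F_l} T^{j_n}(v_n)$. Terms with different indices $n$ have disjoint supports, so $\|a_l - \theta(d_l)\|_\infty \leq 1$. The vector $d_l$ is a sum of iterates under $T$ of the vectors $y_{2n}, y_{2n+1}$ with $n \in F_l$. One of the exponents is $0$, because some $j_n$ is, and the terms with exponent $k$ vanish. Since $\max F_l < \min F_{l+1}$, it follows that $D = (d_l) \in [Y]_k^{[\infty]}$.
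\end{proof}

\begin{proof}[Proof of Theorem \ref{signed}]
By Theorem \ref{main}, the colouring $(D, \sigma) \mapsto c(\theta(D), \sigma)$ takes a constant value $r$ on some set $[Y]_k^{[\infty]} \times \prod_i P_i$ with each $P_i$ non-empty and perfect. Let $B$ be given by Lemma \ref{sign}, and for $A \in [B]_{\pm k}^{[\infty]}$ take $\widetilde{A} = \theta(D)$, with $D$ as in that lemma.
\end{proof}

Note that $\widetilde{A}$ does not depend on $\sigma$. We end by recording the consequence for the unit sphere $S_{c_0}$ of $c_0$, following the discretization argument of \cite{G} and \cite[Theorem 4.9]{JK2}.

\begin{cor}
Let $f_\sigma : S_{c_0} \to \R$, for $\sigma \in (2^\omega)^\omega$, be uniformly bounded and uniformly equicontinuous. Suppose that $\{\sigma : f_\sigma(x) \in I\}$ is Souslin measurable for every $x \in S_{c_0}$ and every interval $I$. Given $\varep > 0$, there are a closed infinite-dimensional subspace $X \subseteq c_0$ and non-empty perfect sets $P_i$ such that the values $f_\sigma(x)$, for $x \in S_X$ and $\sigma \in \prod_i P_i$, all lie in one interval of length $\varep$.
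\end{cor}

\begin{proof}
Choose $\delta \in (0,1)$ such that $\|x - y\|_\infty \leq 3\delta$ implies $|f_\sigma(x) - f_\sigma(y)| \leq \varep/3$ for all $\sigma$. Put $\rho = 1 - \delta$ and take $k$ with $\rho^{k-1} \leq \delta$. Let $\Gamma$ replace each non-zero entry $\pm i$ of a vector by $\pm \rho^{k-i}$. For $p, q \in \fin_{\pm k}$ and $j < k$ we have
$$\|\Gamma(p) - \Gamma(q)\|_\infty \leq \delta \|p - q\|_\infty \quad \text{and} \quad \|\Gamma(T^j(p)) - \rho^j \Gamma(p)\|_\infty \leq \delta.$$
Cover the ranges of the $f_\sigma$ by finitely many disjoint intervals of length $\varep/3$, and colour $((a_l), \sigma)$ by the interval containing $f_\sigma(\Gamma(a_0))$. This colouring is Souslin measurable, as $\fin_{\pm k}$ is countable. Theorem \ref{signed} gives an interval $I$, a sequence $B = (b_n)$ and sets $P_i$. Let $X$ be the closed span of the vectors $\Gamma(b_n)$.

Let $\sigma \in \prod_i P_i$, and let $x = \sum_n t_n \Gamma(b_n)$ be a finite sum of norm $1$, so that $\max_n |t_n| = 1$. Rounding each $t_n$ to a nearest element of $\{0\} \cup \{\pm \rho^j : j < k\}$ shows that $x$ is within $2\delta$ of $\Gamma(a_0)$ for some $(a_l) \in [B]_{\pm k}^{[\infty]}$. So $x$ is within $3\delta$ of a point $\Gamma(\widetilde{a}_0)$ with $f_\sigma(\Gamma(\widetilde{a}_0)) \in I$, and $f_\sigma(x)$ is within $\varep/3$ of $I$. By continuity this holds for all $x \in S_X$.
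\end{proof}

The measurability assumption is not stated in \cite[Theorem 4.9]{JK2}, but it cannot be omitted. Indeed, partition $2^\omega$ into sets $N_0, N_1, \dots$, each meeting every non-empty perfect set, and let $f_\sigma(x) = x(n)$ when $\sigma_0 \in N_n$. Then, for every choice of $X$ and $(P_i)$, some $f_\sigma$ with $\sigma \in \prod_i P_i$ takes both values $\pm 1$ on $S_X$.

\end{document}
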